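\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\In}{\operatorname{In}}
\newcommand{\PC}{\textup{\textsc{Pure-Circuit}}}

\title{Polynomial Inapproximability of EF1 for\\ Fractionally Pareto-Optimal Allocations of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible chores with additive disutilities can always be allocated in a way
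that is envy-free up to one chore (EF1) and fractionally Pareto-optimal (fPO).
\citet{Shah26} showed that finding such an allocation is PPAD-complete, even when
EF1 is relaxed by a factor of $1+1/n$ for $n$ agents, and that the factor $n/2$ is
achievable in polynomial time. This left open whether some constant factor is
achievable. We answer this question negatively: for every fixed $\eps>0$, it is
PPAD-hard to compute an $n^{1/4-\eps}$-EF1 and fPO allocation. If fairness must
be certified by prices, the problem is hard up to the factor $n^{1/2-\eps}$.

We build on the treatment of expensive chores in the earning-restricted markets
of \citet{GMQ25}, also studied by \citet{Mur26}, where such a chore constrains prices but
counts only for a bounded amount. We show that a team of agents with one
expensive chore fewer than it has members can react to another team's prices
without influencing them. These one-way connections simulate monotone
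arithmetic, and the common earning threshold of all agents supplies the missing
negation. We also use Murhekar's equilibrium algorithm to show that a constant
factor becomes achievable once any fixed positive fraction of the agents may
remove a second chore.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic goal of fair division is to find allocations that are both fair and
efficient. We consider this goal for \textit{indivisible chores} and $n$ agents
with positive additive disutilities $d_1,\ldots,d_n$. The standard fairness
requirement is \textit{envy-freeness up to one chore} (EF1): after removing one
chore from her bundle, an agent should find it no worse than any other bundle.
For $\lambda\ge1$, a $\lambda$-EF1 allocation allows the remaining bundle to be
worse by a factor of $\lambda$. The efficiency requirement met by market-based
algorithms is \textit{fractional Pareto optimality} (fPO): no reallocation, even
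a fractional one, helps some agent without hurting another.

For goods, EF1 and fPO allocations were shown to exist by \citet{BKV18}. The
question for chores was open for much longer. \citet*{GMQ25} introduced
\textit{earning-restricted (ER) equilibria} and rounded them to
$(n-1)$-EF1 and fPO allocations. They obtained the factor $2$ when two chores may
be removed, a guarantee called $2$-EF2. \citet{Mah26} then proved by a
fixed-point argument that exact EF1 and fPO allocations always exist.

The computational picture has developed only recently. \citet{Mur26} gave a
fully polynomial-time approximation scheme (FPTAS) for ER equilibria and used it
to approximate envy-freeness up to \textit{any} chore within a factor of
$3+\eps$, with no efficiency guarantee. Using this FPTAS, \citet{Shah26}
computed fPO allocations that are $n/2$-EF1, and fPO allocations that are
$2$-EF2. He also obtained a constant approximation of EF1 together with a
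constant approximation of fPO. On the negative side, he proved that exact EF1
and fPO is PPAD-complete, and that hardness persists for $(1+1/n)$-EF1.

Thus a constant factor is achievable if we remove two chores, or if we relax
efficiency. With one removal and exact fPO, every factor between $1+1/n$ and
$n/2$ remained undecided. We show that no constant or polylogarithmic factor is
achievable in polynomial time, unless every problem in PPAD can be solved in
polynomial time.

\begin{theorem}\label{thm:main}
For every fixed $\eps\in(0,1/4)$, computing an $n^{1/4-\eps}$-EF1 and fPO
allocation of chores with positive additive disutilities is PPAD-hard.
\end{theorem}

The problem is in fact PPAD-complete, because the exact problem belongs to
PPAD~\citep{Shah26}. Market-based algorithms usually establish a stronger
property, called price-EF1, in which bundles are compared by their prices. For
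this property we obtain a larger exponent.

\begin{theorem}\label{thm:price}
For every fixed $\eps\in(0,1/2)$, it is PPAD-hard to compute an allocation
together with supporting weights at whose prices it is $n^{1/2-\eps}$-price-EF1.
\end{theorem}

The reduction depends on the fact that \textit{no} agent can hold two expensive
chores. Our last result shows that a few exceptions suffice to escape it.

\begin{theorem}\label{thm:algorithm}
For every rational $\delta\in(0,1/8]$, one can compute, in time polynomial in the
input length and $1/\delta$, an fPO allocation in which all agents are
$(1+1/\delta)$-EF2 and all but at most $4\delta n$ agents are $(1+1/\delta)$-EF1.
\end{theorem}

We now describe the three ingredients of the reduction.

\paragraph{From Capped Chores to One-Way Connections.}
In an ER market, an expensive chore has a price and a much smaller payout. The
price decides who may perform the chore, and the payout decides how much it
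counts. The algorithm of \citet{Mur26} increases a potential function of the
payouts, which is possible because a payout counts equally for whoever receives
it. He then moves expensive chores to the agents who need them, choosing a
threshold at which the number of these chores is right. Exact efficiency forbids
such moves, so the chores must stay where the prices put them.

Our gadget resembles the resulting shortage. A \textit{team} consists of $k$ agents
and $k-1$ identical expensive chores. These chores force almost all members to
have the same supporting weight, whose logarithm is the team's \textit{level}.
They also leave one member who needs enough cheap chores to avoid being envied.
Now take $k$ cheap chores contested by two teams. In the first team, efficiency
gives each member a different one. In the second, it gives all of them to a few
designated members. The chores are then negligible for the first team and
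decisive for the second. Hence the second team must adjust its level to the
first, while the first is unaffected.

\paragraph{Negation from a Flexible Threshold.}
These connections can only compute nondecreasing functions. However, the
instance does not prescribe the threshold around which all earnings must lie.
We let one team, called $z$, respond to this threshold, and let another team
impose the equation $z+\sum_u x_u\approx D$ on the levels, for a constant $D$.
Under this equation, $D-x_u$ is approximately $z+\sum_{w\ne u}x_w$, which is a
nondecreasing function of the other levels. One free variable and one equation
therefore give us all the negations we need.

\paragraph{From Envy to Prices.}
An agent need not envy a bundle of low price, because it may consist of chores
that she dislikes. We add \textit{observers}, one for each guess of the levels
of $z$ and one other team. The observer with the correct guess transfers an envy
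comparison between the two teams at the cost of one more factor of $\lambda$.
This factor is the difference between \cref{thm:main,thm:price}.

\subsection{Related Work}\label{sec:related}

\paragraph{\normalfont\textit{Hardness of fair and efficient allocation.}}
The closest result is that of \citet{Shah26}, and we borrow several devices from
his reduction. These are the encoding of \PC{} by clipped affine functions, the
use of large chores to constrain supporting weights, and the use of one
comparison agent for each point of a grid. He also makes the encoded functions
monotone by means of a global quantity, in his case the mean coordinate. His
signals are small differences between nearly equal workloads. They survive any
fixed number of removals, but not a constant multiplicative error. Ours are
polynomial ratios between workloads, created by the one-way connections.
Auxiliary agents that turn envy into price comparisons appear earlier in the work
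of \citet{TV24} on matching markets. \citet{CSV26} study EF1 and fPO under a
balancedness constraint, which changes both the feasible allocations and the
meaning of efficiency. Our instances have no constraints.

\paragraph{\normalfont\textit{Tractable instances and divisible chores.}}
EF1 and Pareto-optimal allocations can be found in polynomial time for bivalued
disutilities~\citep{EPS22,GMQ22} and for a constant number of
agents~\citep{Mah26}. For divisible chores, competitive equilibrium with equal
incomes admits an FPTAS~\citep{BCM22}, whereas exact equilibrium computation in
linear Fisher markets is CLS-complete~\citep{KMN26,LMTYZ26}.

\paragraph{\normalfont\textit{Monotone systems.}}
It is a classical observation that monotonicity is no restriction on a set where
the sum of the coordinates is fixed. It underlies the construction of
\citet{Sma76} for competing species and the pseudo-complements of \citet{Ber82}
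in circuit complexity. \Cref{sec:system} is a version of this observation.

\paragraph{Organization of the Paper.}
\Cref{sec:prelim} collects definitions and the results we use. We reduce \PC{} to
a monotone system in \cref{sec:system}, and encode this system by chores in
\cref{sec:reduction}, proving \cref{thm:main,thm:price}. \Cref{sec:algorithm}
proves \cref{thm:algorithm}.

\section{Preliminaries}\label{sec:prelim}

We write $[s]=\{1,\ldots,s\}$. All logarithms have base two.

\paragraph{Problem instance.}
An instance has a set $N$ of $n$ agents, a set $M$ of $m$ chores, and
disutilities $d_{aj}\in\mathbb Q_{>0}$ encoded in binary. For $S\subseteq M$, let
$d_a(S)=\sum_{j\in S}d_{aj}$. An allocation $X=(X_a)_{a\in N}$ partitions $M$
among the agents. A fractional allocation may instead split each chore into
shares that sum to one.

\paragraph{Fairness notions.}
Let $\lambda\ge1$ and $t\in\{1,2\}$. Agent $a$ is $\lambda$-EF$t$ in $X$ if, for
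every agent $b$, some $S\subseteq X_a$ with $|S|\le t$ satisfies
$d_a(X_a\setminus S)\le\lambda\,d_a(X_b)$. The allocation is $\lambda$-EF$t$ if
every agent is.

\paragraph{Efficiency and supporting weights.}
An allocation is fPO if no fractional allocation gives every agent at most her
current disutility and some agent strictly less. Given weights $\beta_a>0$, we
call $\beta_ad_{aj}$ the \textit{bid} of agent $a$ for chore $j$. The
\textit{price} of $j$ is the lowest bid, $p_j=\min_a\beta_ad_{aj}$, and
$p(S)=\sum_{j\in S}p_j$. The weights \textit{support} $X$ if every chore is held
by a lowest bidder. This is the minimum pain-per-buck condition of chore markets.

An allocation is fPO if and only if it has supporting weights
\citep[Lemma~2.1]{BS24}. Rational supporting weights can be found in polynomial
time by solving the linear inequalities $\beta_a\ge1$ and
$\beta_ad_{aj}\le\beta_bd_{bj}$ for $a,b\in N$ and $j\in X_a$.

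A supported allocation is $\lambda$-\textit{price-EF1} if every bundle, after the
removal of at most one chore, has price at most $\lambda\min_b p(X_b)$. This
implies $\lambda$-EF1, since $\beta_ad_a(S)\ge p(S)$ for every $S$, with equality
when $S\subseteq X_a$.

\paragraph{Earning-restricted equilibria.}
We use the following algorithm, stated for a common earning limit $c$.

\begin{theorem}[\citealp{Mur26}]\label{thm:er}
Let $c\ge n/m$ and $\delta\in(0,1)$ be rational. In time polynomial in the input
length and $1/\delta$, one can compute weights $\beta$, their prices $p$, and
payments $f_{aj}\ge0$ such that
\begin{enumerate}[label=(\roman*)]
\item $f_{aj}>0$ only if $a$ is a lowest bidder for $j$;
\item $\sum_a f_{aj}=\min\{p_j,c\}$ for every chore $j$;
\item $1-\delta\le\sum_j f_{aj}\le1+\delta$ for every agent $a$.
\end{enumerate}
If $c=n/m$, one can ensure that $\sum_jf_{aj}=1$ for every agent $a$.
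\end{theorem}

\paragraph{The source problem.}
An instance of \PC{} has variables $[s]$ and gates of two types. Each gate
involves three distinct variables, and each variable is an output of exactly one
gate. The task is to assign a value in $\{0,1,\bot\}$ to every variable so that
the following hold.
\begin{itemize}
\item A \textsc{Nor} gate has two inputs and one output. The output is $1$ if
both inputs are $0$, and it is $0$ if some input is $1$.
\item A \textsc{Purify} gate has one input and two outputs. At least one output
lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.
\end{itemize}

\begin{theorem}[\citealp{DFHM24}]\label{thm:pc}
\PC{} is PPAD-complete.
\end{theorem}

\section{A Monotone System with One Free Variable}\label{sec:system}

In this section, we rewrite a \PC{} instance with $s\ge3$ variables using only
nondecreasing functions. Set
\begin{equation}\label{eq:scales}
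 E=s,\qquad B=200sE,\qquad D=(s+1)B,\qquad K=(s+2)B.
\end{equation}
The nodes of the system take values in $\{0,\ldots,K\}$. The value $B$ represents
the bit $1$, and $E$ is the error allowed at a node. Let
$[\xi]_0^B=\min\{B,\max\{0,\xi\}\}$.

The node set $V$ contains a \textit{free node} $z$. Every other node $v$ has a set
$\In(v)\subseteq V\setminus\{v\}$ of one or two inputs and a function $T_v$ of
their values. For $\ell\in\{0,\ldots,K\}^V$, we write $T_v(\ell)$ for this
function evaluated at the coordinates in $\In(v)$. There is a node $x_u$ for each
$u\in[s]$, and there are further nodes that compute sums.
\begin{itemize}
\item For each $i\in\{0,\ldots,s\}$, a chain of new nodes starts from $z$ and adds
the nodes $x_u$, $u\in[s]\setminus\{i\}$, one at a time. Each node of the chain
has the function $(\xi,\xi')\mapsto\min\{K,\xi+\xi'\}$. The last node is called
$S_i$. We call $o=S_0$ the \textit{output node}.
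\item If $v$ is the output of a \textsc{Nor} gate with inputs $u,w$, then
\[
 T_{x_v}(\ell)=\bigl[3B-4(D-\ell_{S_u})-4(D-\ell_{S_w})\bigr]_0^B.
\]
\item If $v,w$ are the outputs of a \textsc{Purify} gate with input $u$, then
\[
 T_{x_v}(\ell)=[4\ell_{x_u}-B]_0^B,\qquad
 T_{x_w}(\ell)=[4\ell_{x_u}-2B]_0^B.
\]
\end{itemize}
We have $|V|=O(s^2)$. Every $T_v$ takes values in $\{0,\ldots,K\}$, is
nondecreasing, and increases by at most four when one input increases by one.

We attach two conditions to each node other than $z$, and two more to an
additional index $0$.

\begin{definition}[Lower and upper conditions]\label{def:conditions}
For $\ell\in\{0,\ldots,K\}^V$, the conditions are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
Index & Lower condition & Upper condition\\
\midrule
$v\in V\setminus\{z\}$ & $\ell_v\ge T_v(\ell)$ & $\ell_v\le T_v(\ell)+E$\\
$0$ & $0\ge\ell_o-D$ & $0\le\ell_o-D+E$\\
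\bottomrule
\end{tabular}
\end{center}
\end{definition}

The next lemma shows that the two families together solve the circuit, and that
each family alone excludes one extreme value of $z$.

\begin{lemma}\label{lem:system}
Let $\ell\in\{0,\ldots,K\}^V$.
\begin{enumerate}[label=(\roman*)]
\item If all lower conditions hold, then $\ell_z<K$.
\item If all upper conditions hold, then $\ell_z>0$.
\item If all conditions hold, then a solution of the \PC{} instance can be
computed from $\ell$ in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma_i=\ell_z+\sum_{u\in[s]\setminus\{i\}}\ell_{x_u}$. By induction along
a chain, the lower conditions imply $\ell_{S_i}\ge\min\{K,\Sigma_i\}$, and the
upper conditions imply $\ell_{S_i}\le\Sigma_i+sE$.

For (i), $\ell_z=K$ would give $\ell_o=K>D$, violating the lower condition of
index $0$. For (ii), the upper conditions give $\ell_{x_u}\le B+E$. Thus
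$\ell_z=0$ would give $\ell_o\le sB+2sE<D-E$, violating the upper condition of
index $0$.

For (iii), the inequalities $D-E\le\ell_o\le D<K$ imply
$D-(s+1)E\le\Sigma_0\le D$. For $u\in[s]$, we then have
$\Sigma_u=\Sigma_0-\ell_{x_u}<K$ and $\Sigma_u\le\ell_{S_u}\le\Sigma_u+sE$. Hence
\[
 \bigl|(D-\ell_{S_u})-\ell_{x_u}\bigr|\le(s+1)E.
\]
Put $\xi_u=\ell_{x_u}/B\ge0$. Since $E+8(s+1)E\le B/8$, the value $\xi_v$ of a
\textsc{Nor} output is within $1/8$ of $3-4\xi_u-4\xi_w$ clipped to $[0,1]$.
Likewise, the values of the two \textsc{Purify} outputs are within $1/8$ of
$4\xi_u-1$ and $4\xi_u-2$ clipped to $[0,1]$.

Assign $0$ to $u$ if $\xi_u\le1/8$, assign $1$ if $\xi_u\ge7/8$, and assign
$\bot$ otherwise. The clipped \textsc{Nor} expression is one if both inputs are
assigned $0$, and zero if some input is assigned $1$. Both clipped
\textsc{Purify} expressions equal the assigned input when it is a bit. Moreover,
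the first is one if $\xi_u\ge1/2$, and the second is zero if $\xi_u\le1/2$. Thus
every gate is satisfied.
\end{proof}

\section{Encoding the System by Chores}\label{sec:reduction}

We now build an instance in which every approximately EF1 and fPO allocation
determines a vector $\ell$ satisfying all conditions of \cref{def:conditions}.
The following example shows the effect on which the construction rests.

\begin{example}[Concentrated and scattered earnings]\label{ex:team}
Consider $k$ agents who share $k-1$ identical, very expensive chores. With unit
earning requirements and unit earning limits, these chores pay $k-1$, and the
agents must earn one more unit from cheap chores. An ER equilibrium treats two
situations alike: one agent earns the whole unit, or each agent earns $1/k$ from
cheap chores for which she alone is a lowest bidder. An integral allocation does
not. Some agent receives no expensive chore. Her bundle can have price one in the
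first situation, but has price only $1/k$ in the second.
\end{example}

\subsection{The Construction}\label{sec:construction}

The construction has integer parameters $\Lambda\ge\lambda\ge1$. We will take
$\Lambda=\lambda^2$ for \cref{thm:main} and $\Lambda=\lambda$ for
\cref{thm:price}. The numbers $r\le\sigma\le k$ and $H$ are fixed in
\eqref{eq:parameters} below.

\paragraph{Agents.}
There is a \textit{team} for every $v\in V\cup\{0\}$. It has $k$ members,
numbered $1,\ldots,k$, of whom the first $r$ are its \textit{receivers}.

There is also an \textit{observer} for every triple $(v,g_v,g_z)$ with
$v\in(V\cup\{0\})\setminus\{z\}$ and $g_v,g_z\in\{0,\ldots,K\}$, where we require
$g_v=0$ if $v=0$. She \textit{watches} teams $v$ and $z$, and $g_v,g_z$ are her
guesses for their levels.

\paragraph{Heavy chores.}
Each team has $k-1$ identical \textit{heavy} chores. A heavy chore of team $0$ has
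disutility $H$ for every agent. A heavy chore of a team $v\ne0$ has disutility
\[
 \begin{cases}
 H&\text{for a member of team }v,\\
 2^{g_v+2}H&\text{for an observer who watches $v$ with guess }g_v,\\
 2^{K+2}H&\text{for every other agent.}
 \end{cases}
\]

\paragraph{Light chores.}
All other chores are \textit{light} and come in \textit{blocks}. The chores of a
block are numbered $1,2,\ldots$, and there are at most $k$ of them. A block has at
most one \textit{receiving team} and some \textit{carrying teams}. It gives each
such team $w$ a threshold $\theta_w\in\{0,\ldots,K\}$, and every other team the
threshold $\theta_w=-1$. Team $0$ takes part in every block, always with
$\theta_0=0$. There are four kinds of blocks.
\begin{itemize}
\item A \textit{gate block} for every $v\in V\setminus\{z\}$, every
$\tau\in\{0,\ldots,K\}^{\In(v)}$, and every integer $c$ with
$1\le c\le T_v(\tau)$. It has $k$ chores. Team $v$ receives, with $\theta_v=c$.
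The carrying teams are $0$ and the teams $u\in\In(v)$, with $\theta_u=\tau_u$.
\item A \textit{free block} for every $c\in[K]$. It has only $\sigma$ chores. Team
$z$ receives, with $\theta_z=c$, and team $0$ carries.
\item One \textit{output block}. It has $k$ chores. Team $0$ receives, and team
$o$ carries, with $\theta_o=D$.
\item An \textit{observer block} for every observer $(v,g_v,g_z)$, which we call
her own block. It has $k$ chores and no receiving team. The teams in $\{0,v,z\}$
carry, with $\theta_v=g_v$ and $\theta_z=g_z$.
\end{itemize}
Write $\theta_w(j)$ for the threshold of team $w$ in the block containing $j$. For
a member $b$ of team $w$, set
\begin{equation}\label{eq:member-cost}
 d_{bj}=
 \begin{cases}
 2^{-\theta_w(j)}&\text{if $w$ receives and $b$ is a receiver,}\\
 2^{-\theta_w(j)}&\text{if $w$ carries and $b$ has the same number as $j$,}\\
 2^{1-\theta_w(j)}&\text{otherwise.}
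 \end{cases}
\end{equation}
The first case concentrates a block on few members, and the second scatters it
over the team. Members of a team that takes no part in the block have disutility
four for its chores. For an observer $a=(v,g_v,g_z)$, set
\begin{equation}\label{eq:observer-cost}
 d_{aj}=
 \begin{cases}
 1/2&\text{if $j$ lies in her own block,}\\
 \min_{w\in\{v,z\}}2^{g_w+4-\theta_w(j)}&\text{otherwise.}
 \end{cases}
\end{equation}

\paragraph{Parameters.}
Let $A$ be the number of observers and $J$ the number of blocks. Both depend only
on the monotone system. Define, in this order,
\begin{equation}\label{eq:parameters}
 r=(|V|+1)(A+1)+1,\qquad \sigma=600\Lambda r^2J,\qquad k=\sigma^2,\qquad
 H=2^{K+6}\lambda m,
\end{equation}
where $m$ is the resulting number of chores. We assume that
\begin{equation}\label{eq:error}
 17+8\log m\le E,
\end{equation}
and verify this for our choice of $\lambda$ in \cref{sec:completion}.

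\subsection{Recovering the Levels}\label{sec:levels}

Fix a $\lambda$-EF1 allocation $X$ with supporting weights $\beta$ and prices $p$.
Scale the weights so that the heavy chores of team $0$ have price $H$. Let
$2^{y_v}H$ be the price of the heavy chores of team $v$, and define the
\textit{level} of the team as
\[
 \ell_v=\min\{K,\lfloor y_v\rfloor\}.
\]
In particular, $y_0=\ell_0=0$. A team member is \textit{anchored} if she holds a
heavy chore of her own team, and \textit{loose} otherwise. No bid for a heavy
chore is below its price, so
\begin{equation}\label{eq:weights}
\begin{aligned}
 \beta_a&\ge1&&\text{for every agent }a,\\
 \beta_b&\ge2^{y_v}&&\text{for every member $b$ of team $v$, with equality if she is anchored,}\\
 \beta_a&\ge2^{y_w-g_w-2}&&\text{for every observer $a$ who watches $w$ with guess }g_w.
\end{aligned}
\end{equation}
Heavy chores have disutility at least $H$ for everyone. The first line therefore
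gives $y_v\ge0$ for every team.

\begin{lemma}[Structure of the allocation]\label{lem:structure}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item Every team has at most $r-1$ loose members, and hence an anchored receiver.
\item For every team $v$, we have $y_v\le K+1$, and hence
$\ell_v\le y_v\le\ell_v+1$.
\item For every light chore $j$ and team $w$, we have
$p_j\le2^{y_w+1-\theta_w(j)}$. In particular, $p_j\le2$.
\item If $v=0$ or $\ell_v>0$, then some member of team $v$ holds no heavy chore.
\item An observer holds no light chore outside her own block.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $n=(|V|+1)k+A$ agents and $(|V|+1)(k-1)$ heavy chores, so some bundle
contains only light chores. A light chore has disutility at most $2^{K+5}$ for
every agent. This bundle therefore has disutility less than $H/\lambda$ for
everyone, and $\lambda$-EF1 implies that no agent holds two heavy chores. The
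observer blocks contain $Ak>A+|V|+1$ chores, so $m>n$. Some agent thus holds at
least two chores, and $\lambda$-EF1 implies that no bundle is empty.

\paragraph{Counting loose members.}
Suppose that $v\ne0$ and $y_v<K+2$. By the first line of \eqref{eq:weights}, only
members of team $v$ and observers can hold its heavy chores. The observers hold at
most $A$ of them. Hence
\begin{equation}\label{eq:loose}
 v\ne0\text{ and }y_v<K+2
 \quad\Longrightarrow\quad
 \text{team $v$ has at most $A+1$ loose members.}
\end{equation}
If a member of a team $v\ne0$ holds a heavy chore of team $0$, then she is loose
and has weight one, so $y_v=0$. By \eqref{eq:loose}, at most $A+|V|(A+1)$ agents
outside team $0$ hold its heavy chores. Team $0$ therefore has at most
$1+A+|V|(A+1)=r-1$ loose members.

In particular, team $0$ has an anchored member. Her weight is one, so all light
chores have price at most two and all heavy chores have price at most
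$2^{K+2}H$. Suppose that $y_v>K+1$ for some $v$. Members of team $v$ then bid more
than two for every light chore, and more than the price for every heavy chore of
another team. These $k$ agents can hold only their own $k-1$ heavy chores, which
leaves a bundle empty. This contradiction proves (ii), and (i) now follows from
\eqref{eq:loose}.

\paragraph{The remaining statements.}
An anchored member of team $w$ bids at most $2^{y_w+1-\theta_w(j)}$ for a light
chore $j$, which proves (iii).

By (ii), members of team $v$ hold no heavy chore of a team outside $\{0,v\}$. If
$\ell_v>0$, their weights exceed one, so they hold no heavy chore of team $0$
either. In both cases of (iv), only $k-1$ heavy chores are available to the $k$
members.

Finally, let $j$ be a light chore outside the block of an observer $a$, and let
$w$ attain the minimum in \eqref{eq:observer-cost}. By \eqref{eq:weights}, her bid
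is at least $2^{y_w+2-\theta_w(j)}$. This exceeds $p_j$ by (iii), proving (v).
\end{proof}

\subsection{The Effect of a Violated Condition}\label{sec:violations}

Define the \textit{load} of a member of team $v$ as the number of light chores in
her bundle that have disutility at least $2^{-\ell_v-1}$ for her. By
\eqref{eq:weights}, each such chore has price at least $1/2$. We show that a
violated lower condition creates a large load, whereas a violated upper condition
creates a bundle of small price. Team $z$ exhibits both effects at the
intermediate scale $\sigma$.

\begin{lemma}[Large loads]\label{lem:large}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If the lower condition of an index $v\ne z$ fails, then some member of team
$v$ has load at least $k/r$.
\item If $\ell_z<K$, then some member of team $z$ has load at least $\sigma/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $v\in V\setminus\{z\}$ and $\ell_v<T_v(\ell)$. There is a gate block of
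$v$ with $c=\ell_v+1$ and $\tau_u=\ell_u$ for $u\in\In(v)$. Since $\ell_v<K$, we
have $y_v<c$. An anchored receiver of team $v$ thus bids $2^{y_v-c}<1$ for every
chore of the block. Members of team $v$ who are not receivers bid at least twice
as much. Every other team $w$ satisfies $y_w\ge\theta_w$, so its members bid at
least one. Observers hold none of these chores, by \cref{lem:structure}(v). Hence
the $r$ receivers of team $v$ hold all $k$ chores, each at disutility
$2^{-\ell_v-1}$. One of them has load at least $k/r$.

The same argument, applied to the free block with $c=\ell_z+1$, proves (ii).

Finally, suppose that the lower condition of index $0$ fails, so that $y_o>D$. An
anchored receiver of team $0$ bids one for every chore of the output block.
Members of team $o$ bid more than one. All remaining team members, apart from the
receivers of team $0$, bid at least two. The receivers of team $0$ therefore hold
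all $k$ chores, each at disutility one. Again one of them has load at least $k/r$.
\end{proof}

\begin{lemma}[Small prices]\label{lem:small}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If the upper condition of an index $v\ne z$ fails, then some member of team
$v$ holds only light chores, of total price at most $2rJ+1$.
\item If $\ell_z>0$, then some member of team $z$ holds only light chores, of
total price at most $2\sigma J$.
\end{enumerate}
\end{lemma}
\begin{proof}
In part (ii), put $v=z$. In both parts we have $v=0$ or $\ell_v>0$. By
\cref{lem:structure}(iv), some member $b$ of team $v$ holds only light chores. In
particular, she is loose.

We claim that $b$ holds at most $r-1$ chores from any block whose receiving team
is not $v$. If team $v$ takes no part in the block, her bids are at least four and
she holds none of its chores. Suppose that team $v$ carries, and consider the
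chore numbered $i$. If member $i$ is anchored, then this member differs from $b$
and bids $2^{y_v-\theta_v}$, while $b$ bids at least twice as much. Thus $b$ can
hold only chores whose numbers belong to loose members. The claim follows from
\cref{lem:structure}(i).

Team $z$ receives only in free blocks, which have $\sigma\ge r$ chores each. So if
$v=z$, then $b$ holds at most $\sigma J$ chores. Each has price at most two, which
proves (ii).

For (i), the blocks covered by the claim contribute at most $2rJ$ to $p(X_b)$. It
suffices to show that $b$ holds no chore of price at least $1/m$ from a block in
which team $v$ receives.

Let $v=0$. The failed condition gives $y_o\le\ell_o+1<D-1$. By
\cref{lem:structure}(iii), the chores of the output block have price less than
one. Since $b$ bids at least one for them, she holds none.

Now let $v\ne0$, and suppose that $b$ holds a chore $j$ with $p_j\ge1/m$ from the
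gate block $(v,\tau,c)$. Then $2^{y_v-c}\le p_j\le2$, so $\ell_v\le c+1$. For each
$u\in\In(v)$, \cref{lem:structure}(iii) gives $1/m\le2^{y_u+1-\tau_u}$, and hence
$\tau_u\le\ell_u+2+\log m$. The function $T_v$ is nondecreasing and has at most
two inputs, each with slope at most four. Using \eqref{eq:error}, we obtain
\[
 \ell_v\le c+1\le T_v(\tau)+1\le T_v(\ell)+8(2+\log m)+1\le T_v(\ell)+E.
\]
This contradicts the failure of the upper condition.
\end{proof}

\subsection{Comparing Two Teams}\label{sec:comparison}

Price-EF1 directly forbids a large load next to a bundle of small price. The
observers allow us to draw a similar conclusion from ordinary envy.

\begin{lemma}[Comparison through an observer]\label{lem:comparison}
Let $v\ne z$ be a team, and let each of $b,b'$ be a member of team $v$ or team
$z$. Suppose that $b$ has load $L$ and that $b'$ holds only light chores, of total
price $\pi\le2\sigma J$. Then
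\[
 L\le128\lambda^2(\pi+1).
\]
If $X$ is $\lambda$-price-EF1, then $L\le2\lambda\pi+1$.
\end{lemma}
\begin{proof}
After any one chore is removed, $X_b$ has price at least $(L-1)/2$. This proves
the statement about price-EF1.

For the first statement, let $w$ and $w'$ be the teams of $b$ and $b'$, and
consider the observer $a=(v,\ell_v,\ell_z)$. Every $j\in X_{b'}$ has price at least
$2^{\ell_{w'}-\theta_{w'}(j)}$, by \eqref{eq:member-cost} and \eqref{eq:weights}.
Thus \eqref{eq:observer-cost} gives $d_{aj}\le16p_j$. This includes the chores of
her own block, for which $\theta_{w'}(j)=\ell_{w'}$. Consequently,
$d_a(X_{b'})\le16\pi$.

Let $\mu$ be the number of chores that $a$ holds from her own block. Since she is
$\lambda$-EF1, we have $(\mu-1)/2\le16\lambda\pi$, and so
\begin{equation}\label{eq:mu}
 \mu\le32\lambda\pi+1\le64\lambda\sigma J+1<k.
\end{equation}

We show that $a$ holds nothing else. Other light chores are excluded by
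\cref{lem:structure}(v). For a heavy chore of a team $u\ne0$, she bids at least
$2^{\ell_u+2}H$, which exceeds its price by \cref{lem:structure}(ii). Suppose that
she holds a heavy chore of team $0$. Then $\beta_a=1$, and she bids $1/2$ for the
chores of her own block. Her guesses are correct, so every team $u$ has
$y_u\ge\theta_u$ in this block, and all team members bid at least one. No other
observer holds these chores. Hence $\mu=k$, contradicting \eqref{eq:mu}.

Thus $X_a$ consists of $\mu$ chores, each of disutility at most $2^{1-\ell_w}$ for
$b$. Since $b$ is $\lambda$-EF1,
\[
 (L-1)\,2^{-\ell_w-1}\le\lambda\mu\,2^{1-\ell_w}.
\]
Together with \eqref{eq:mu}, this gives
$L\le4\lambda\mu+1\le128\lambda^2\pi+4\lambda+1\le128\lambda^2(\pi+1)$.
\end{proof}

We can now show that no condition is violated. A violation of one kind pushes $z$
to an end of its range, and this excludes all violations of the other kind.

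\begin{lemma}\label{lem:sound}
Suppose that $\Lambda=\lambda^2$, or that $\Lambda=\lambda$ and $X$ is
$\lambda$-price-EF1. Then $(\ell_v)_{v\in V}$ satisfies all lower and upper
conditions.
\end{lemma}
\begin{proof}
In either case, \cref{lem:comparison} gives the bound $L\le128\Lambda(\pi+1)$.

\paragraph{A failed upper condition forces $\ell_z=K$.}
Suppose that the upper condition of $v$ fails and $\ell_z<K$. Take $b$ in team $z$
from \cref{lem:large}(ii), and $b'$ in team $v$ from \cref{lem:small}(i). Here
$\pi\le2rJ+1\le2\sigma J$, and we obtain the contradiction
\[
 600\Lambda rJ=\frac{\sigma}{r}\le128\Lambda(2rJ+2)\le512\Lambda rJ.
\]

\paragraph{A failed lower condition forces $\ell_z=0$.}
Suppose that the lower condition of $v$ fails and $\ell_z>0$. Take $b$ in team $v$
from \cref{lem:large}(i), and $b'$ in team $z$ from \cref{lem:small}(ii). We
obtain the contradiction
\[
 600\Lambda r\sigma J=\frac kr\le128\Lambda(2\sigma J+1)\le384\Lambda\sigma J.
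\]

Now suppose that some upper condition fails. Then $\ell_z=K>0$, so all lower
conditions hold. This contradicts \cref{lem:system}(i). Hence all upper conditions
hold. By \cref{lem:system}(ii), we have $\ell_z>0$, so all lower conditions hold as
well.
\end{proof}

\subsection{The Approximation Factor and Running Time}\label{sec:completion}

\begin{proof}[\bf Completing the proofs of \cref{thm:main,thm:price}]
Fix $\eps$ and an integer $C\ge17/\eps$. Given a \PC{} instance with $s$
variables, set $\lambda=s^C$. Take $\Lambda=\lambda^2$ for \cref{thm:main} and
$\Lambda=\lambda$ for \cref{thm:price}.

From $|V|=O(s^2)$ and $K=O(s^3)$, we get $A=O(s^8)$, $r=O(s^{10})$, and
$J=O(s^{11})$. Therefore
\[
 k=O(\Lambda^2s^{62}),\qquad n=O(\Lambda^2s^{64}),\qquad m=O(\Lambda^2s^{73}).
\]
Every disutility has $O(K+\log(\lambda m))$ bits, so the instance can be built in
polynomial time. For all $s$ above a constant depending on $C$, inequality
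\eqref{eq:error} holds and $n\le\Lambda^2s^{65}$. Smaller circuits can be solved by
enumeration.

If $\Lambda=\lambda^2$, then $n\le\lambda^{4+65/C}$, and our choice of $C$ gives
$n^{1/4-\eps}\le\lambda$. If $\Lambda=\lambda$, then $n\le\lambda^{2+65/C}$ and
$n^{1/2-\eps}\le\lambda$. Any solution of the problem in \cref{thm:main} is thus
$\lambda$-EF1, and we compute its supporting weights by linear programming. Any
solution of the problem in \cref{thm:price} is $\lambda$-price-EF1 and comes with
its weights.

In both cases, the levels are obtained by comparing rational prices with powers of
two. By \cref{lem:sound} and \cref{lem:system}(iii), they yield a solution of the
circuit in polynomial time. Both theorems now follow from \cref{thm:pc}.
\end{proof}

\section{Allowing a Few Agents to Remove Two Chores}\label{sec:algorithm}

In this section, we prove \cref{thm:algorithm}. The shortage in \cref{ex:team}
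arises because an expensive chore pays an agent's entire earning requirement. If
we lower the earning limit slightly, every agent retains a positive earning after
rounding, and only a few agents receive two expensive chores. We use the slot
rounding of \citet{ST93}, which \citet{QFLLC26} and \citet{Shah26} have applied to
capped prices, and add a cost function that counts these agents.

\begin{proof}[\bf Proof of \cref{thm:algorithm}]
Apply \cref{thm:er} with $c=\max\{1-2\delta,n/m\}$. Let $q_j=\min\{p_j,c\}$ be the
payout of chore $j$, and give agent $a$ the share $f_{aj}/q_j$ of it. Order each
agent's shares by nonincreasing price and cut them into consecutive slots of mass
one, where the last slot may be partial.

This is a fractional matching between chores and slots that covers every chore and
every full slot. By the integrality of the bipartite matching polytope, we can
find an integral matching on its support that covers the same vertices and does
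not increase a given linear cost. Give each agent the chores matched to her slots.
The weights $\beta$ support the resulting allocation $X$, so it is fPO.

\paragraph{Few chores.}
Suppose that $c=n/m$. All earnings then equal one, so every payout equals $c$ and
every agent has total share $m/n\le1/(1-2\delta)<2$. If $m\le n$, every bundle has
at most one chore. Otherwise every bundle has one or two chores, and only
$m-n\le2\delta n/(1-2\delta)\le4\delta n$ bundles have two. The guarantee follows.

\paragraph{Many chores.}
Suppose that $c=1-2\delta$. Fix an agent $a$, and let $Q_i$ be the payment she
receives in slot $i$, with $Q_i=0$ beyond her last slot. A chore matched to slot
$i$ has payout at least $Q_{i+1}$, and at most $Q_{i-1}$ if $i\ge2$. Every slot
before the last is matched, and $Q_1\le c$. Hence
\[
 p(X_a)\ge\sum_{i\ge2}Q_i\ge1-\delta-c=\delta,
\]
while the chores outside her first slot have total payout at most
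$\sum_iQ_i\le1+\delta$.

Call a chore \textit{expensive} if $p_j>c$. For all other chores, price equals
payout. An agent's total share of expensive chores is at most
$(1+\delta)/(1-2\delta)\le1+4\delta<2$. These shares therefore lie in her first two
slots, with mass at most $4\delta$ in the second. Assign cost one to matching an
expensive chore to a second slot, and cost zero to every other edge. The
fractional matching costs at most $4\delta n$, so at most $4\delta n$ agents
receive an expensive chore in their second slot.

Each of these agents is left with price at most $1+\delta$ after removing two
chores. Every other agent is left with at most this price after removing one.
Since every bundle has price at least $\delta$, the theorem follows.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

We showed that, under exact fPO, approximating EF1 for chores is PPAD-hard up to a
polynomial factor. Together with the algorithm of \citet{Shah26}, this places the
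best exponent achievable in polynomial time between $1/4$ and $1$, assuming that
PPAD is intractable. We do not determine the exponent, and it would be interesting
to know whether the factor $O(\sqrt n)$ can be attained. Our proof also needs
supporting weights, so it does not apply to Pareto optimality among integral
allocations. Whether this weaker form of efficiency can be combined with a
constant approximation of EF1 in polynomial time remains open.

\end{document}
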